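\documentclass[reqno,11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}[lem]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[lem]{Remark}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\HH{\mathcal H}
\DeclareMathOperator{\dist}{dist}

\title[An elementary construction of the pathological set]
{An elementary construction of the pathological set for the nonlinear wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Sun and Tzvetkov: for a dense set of data of super-critical Sobolev regularity, the solutions of the defocusing wave equation obtained by mollifying the data are unbounded in the Sobolev space of the data. Our data are locally constant on a large set, on which the solutions are computed exactly, so that no perturbative analysis is needed. The proof covers all positive super-critical exponents and gives divergence of the whole family.

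\medskip
\noindent{\sc R\'esum\'e.} Nous donnons une preuve courte d'un th\'eor\`eme de Sun et Tzvetkov sur les donn\'ees pathologiques de l'\'equation des ondes non lin\'eaire. Un calcul exact y remplace l'analyse perturbative.
\end{abstract}

\maketitle
\setlength{\parskip}{0.3em}

\section{Introduction}

This note concerns the real-valued solutions of the defocusing wave equation
\begin{equation}\label{wave}
\begin{cases}
\partial_t^2u-\Delta u+|u|^{2\sigma}u=0,\quad (t,x)\in\R\times\T^3,\\
(u,\partial_tu)|_{t=0}=(f,g)\in\HH^s(\T^3):=H^s(\T^3)\times H^{s-1}(\T^3),
\end{cases}
\end{equation}
where $\T^3=(\R/2\pi\Z)^3$ and $\frac12\le\sigma\le2$. The exponent singled out by scaling is $s_c=\frac32-\frac1\sigma\le1$. We work in the super-critical range $0<s<s_c$, which is non-empty only if $\sigma>\frac23$. For such $\sigma$, every smooth datum generates a unique global solution of class $C^2$, by the theorems of J\"orgens \cite{Jo} and Grillakis \cite{Gr} (see also \cite[Chapter V]{So}). We need this fact only to define the solutions appearing in the statements.

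Below $s_c$, small data can produce large solutions in a very short time. This norm inflation was studied by Lebeau \cite{Le01,Le05}, Christ, Colliander and Tao \cite{CCT}, Burq and Tzvetkov \cite{BT08}, and, near an arbitrary datum, by Xia \cite{Xi}. Random data behave much better. To compare the two situations, fix $\rho\in C_c^\infty(\R^3)$ with values in $[0,1]$, supported in $\{|x|\le\frac1{100}\}$ and of integral one. Put $\rho_\epsilon=\epsilon^{-3}\rho(\cdot/\epsilon)$ and, given $(f,g)\in\HH^s(\T^3)$, let $u^\epsilon$ be the global solution of \eqref{wave} with data $(\rho_\epsilon*f,\rho_\epsilon*g)$. When $1\le\sigma\le2$ and $1-\frac1\sigma<s<s_c$, the probabilistic theory of \cite{BT14,OP,SX} gives a dense set of data, of full measure for a suitable probability, for which $u^\epsilon$ converges in $H^s$, locally uniformly in time (see \cite{ST} for this formulation). Sun and Tzvetkov showed that the opposite behaviour is dense as well.

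\begin{thm}[\cite{ST}]\label{thm:ST}
Suppose that $\frac12\le\sigma\le2$ and $\max\{0,\frac32-\frac2{2\sigma-1}\}<s<s_c$. Then, for all $(f,g)$ in a dense subset of $\HH^s(\T^3)$,
\begin{equation}\label{limsup}
\limsup_{\epsilon\to0}\|u^\epsilon\|_{L^\infty([0,1];H^s(\T^3))}=+\infty.
\end{equation}
\end{thm}

The proof in \cite{ST} bounds from below the $H^s$ norm of an oscillating ODE profile, by the co-area formula and interpolation. It then compares this profile with a true solution through a semi-classical energy estimate at the $H^2$ level, and finally localizes the comparison. The versions for the Schr\"odinger equation, due to Camps and Gassot \cite{CaG} and to Carles and Gassot \cite{CG}, also rest on an approximate solution and an energy estimate for the error. One could instead derive \eqref{limsup} by a Baire argument from norm inflation near every datum, but the proof of the latter in \cite{Xi} contains the same perturbative analysis.

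Our purpose is to prove Theorem~\ref{thm:ST} with no approximate solution at all. The argument gives the following stronger statement.

\begin{thm}\label{thm:main}
Suppose that $\frac12\le\sigma\le2$ and $0<s<s_c$. There is a function $v\in H^s(\T^3)$ such that the set
$$
S:=\{(f,g)\in\HH^s(\T^3):\ (f,g)=(v,0)\text{ in some neighbourhood of }0\}
$$
is dense in $\HH^s(\T^3)$ and, for every $(f,g)\in S$ and every $\tau>0$,
\begin{equation}\label{lim}
\lim_{\epsilon\to0}\|u^\epsilon\|_{L^\infty([0,\tau];H^s(\T^3))}=+\infty.
\end{equation}
\end{thm}

\begin{rem}
Camps and Gassot \cite{CaG} asked whether the lower bound on $s$ in Theorem~\ref{thm:ST} is only technical. Theorem~\ref{thm:main} shows that it is. For $\sigma\ge1$, the replacement of the upper limit in \eqref{limsup} by a limit was already indicated in \cite{ST}.
\end{rem}

Let $\mathcal P$ be the pathological set, that is, the set of all $(f,g)\in\HH^s(\T^3)$ for which \eqref{limsup} holds. We also recover the genericity statement of \cite{ST}.

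\begin{cor}\label{cor:Gdelta}
For $\sigma$ and $s$ as in Theorem~\ref{thm:main}, $\mathcal P$ is a dense $G_\delta$ subset of $\HH^s(\T^3)$.
\end{cor}

The proof uses a bump whose top is cut into thin parallel slabs, on which it takes alternately two nearby constant values. Inside each slab the solution is, for a short time, exactly a periodic solution of an ODE. The two periods differ slightly, and super-criticality leaves enough time for neighbouring slabs to reach opposite phases. A ripple of small relative size has then become an oscillation of full size.

The idea of such two-level data is due to Ibrahim, Majdoub and Masmoudi \cite{IMM}, who used a radial version to make $\|\partial_tu\|_{L^2}$ large for an energy super-critical equation. The loss of coherence between nearby ODE solutions appears earlier in \cite{CCT}. As in \cite{Le01,BT08,ST}, we add up profiles living at smaller and smaller scales, and as in \cite{CG} we place them where the rest of the datum vanishes. What we add is that two-level data are well suited to Theorem~\ref{thm:ST}. Convolution does not change a constant, so the same exact formula holds for all small $\epsilon$. Moreover, a single translation by the width of a slab detects the growth of the $H^s$ norm, so we need no information on the solution between the slabs.

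\section{A two-level unstable profile}

\subsection{The ODE}
Let $V$ solve $V''+|V|^{2\sigma}V=0$ with $V(0)=1$, $V'(0)=0$. Then $(\sigma+1)(V')^2+|V|^{2\sigma+2}=1$ and $V''(0)<0$. Hence $V$ decreases until it reaches $-1$, with zero velocity, at the time
$$
T=\int_{-1}^1\Big(\frac{\sigma+1}{1-|z|^{2\sigma+2}}\Big)^{1/2}dz<\infty.
$$
By uniqueness $V(t+T)=-V(t)$, so that
\begin{equation}\label{sign}
V(jT)=(-1)^j,\qquad j\in\Z.
\end{equation}
For $a>0$, the function $V_a(t):=aV(a^\sigma t)$ is the solution of \eqref{wave} with the constant data $(a,0)$.

\subsection{Explicit estimates for the profile}
Take $\chi\in C_c^\infty((1,4)^3)$ equal to $1$ on $[\frac32,\frac72]^3$. Take also a smooth $2$-periodic function $\psi:\R\to[0,1]$ equal to $0$ on $[-\frac13,\frac13]$ and to $1$ on $[\frac23,\frac43]$. For $m\ge1$, set
$$
\varphi_m(y):=\chi(y)\Big(1+\frac{\psi(my_1)}{m}\Big)^{1/\sigma},\qquad y\in\R^3.
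$$
Thanks to the factor $1/m$, the functions $\varphi_m$ and $\nabla\varphi_m$ are bounded uniformly in $m$.

Let $\gamma=\frac\sigma3(s_c-s)>0$. For $k\ge1$ we choose
\begin{gather*}
n_k=4^k,\qquad m_k=2\lceil n_k^\gamma\rceil,\qquad \ell_k=\frac1{m_kn_k},\\
a_k=k^{-2}n_k^{\frac32-s},\qquad b_k=a_k\Big(1+\frac1{m_k}\Big)^{1/\sigma},\qquad t_k=\frac{m_kT}{a_k^\sigma}.
\end{gather*}
Note that $m_k$ is an even integer, $m_k\ge4$, and $n_k^\gamma\le m_k\le4n_k^\gamma$. Our profile is
$$
v_k(x):=a_k\,\varphi_{m_k}(n_kx).
$$
It is supported in the cube $Q_k=(4^{-k},4^{1-k})^3$. These cubes are pairwise disjoint, and we regard them as subsets of $\T^3$. Finally, let $h_k=(\ell_k,0,0)$ and
$$
E_k:=\big\{x:\ n_kx\in[2,3]^3,\ \dist(x_1/\ell_k,2\Z)\le\tfrac16\big\}.
$$
Since $m_k$ is even, $E_k$ has measure $|E_k|=n_k^{-3}/6$.

\begin{lem}\label{lem:profile}
The profiles have the following properties.
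\begin{enumerate}
\item $\|v_k\|_{H^s}\le Ck^{-2}$, with $C$ independent of $k$.
\item If $x\in E_k$, then $v_k=a_k$ on $B(x,\ell_k/6)$ and $v_k=b_k$ on $B(x+h_k,\ell_k/6)$. Both balls lie in $Q_k$.
\item $V_{a_k}(t_k)=a_k$ and $V_{b_k}(t_k)=-b_k$.
\item $t_k/\ell_k\to0$ as $k\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The uniform bounds on $\varphi_m$ give $\|v_k\|_{L^2}\lesssim a_kn_k^{-3/2}$ and $\|v_k\|_{H^1}\lesssim a_kn_k^{-1/2}$. As $0<s<1$,
$$
\|v_k\|_{H^s}\le\|v_k\|_{L^2}^{1-s}\|v_k\|_{H^1}^s\lesssim a_kn_k^{s-\frac32}=k^{-2}.
$$

(2) If $x'$ belongs to either ball, then $n_kx'$ is within $\frac7{6m_k}<\frac12$ of $[2,3]^3$, so $\chi(n_kx')=1$. The argument $m_kn_kx_1'=x_1'/\ell_k$ of $\psi$ is within $\frac13$ of an even integer on the first ball, and of an odd integer on the second.

(3) We have $a_k^\sigma t_k=m_kT$ and $b_k^\sigma t_k=(m_k+1)T$, and we apply \eqref{sign}.

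(4) Since $\sigma(\frac32-s)=1+3\gamma$,
\[
t_k/\ell_k=Tk^{2\sigma}m_k^2\,n_k^{-3\gamma}\le16\,Tk^{2\sigma}4^{-\gamma k}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

We view functions on $\T^3$ as periodic functions on $\R^3$ and write $\Box=\partial_t^2-\Delta$. Kirchhoff's formula states that every $w\in C^2([0,\infty)\times\R^3)$ satisfies
\begin{equation}\label{kirchhoff}
\begin{split}
w(t,x)={}&\int_{\mathbb S^2}\big(w+t\,\omega\cdot\nabla w+t\,\partial_tw\big)(0,x+t\omega)\,d\omega\\
&+\int_0^t(t-t')\int_{\mathbb S^2}\Box w\big(t',x+(t-t')\omega\big)\,d\omega\,dt',
\end{split}
\end{equation}
where $d\omega$ is the uniform probability measure on the unit sphere. We need the following classical case of finite propagation speed.

\begin{lem}\label{lem:cone}
Let $a,r>0$, and let $u$ be a $C^2$ solution of \eqref{wave} whose data equal $(a,0)$ on $\{|x-x_0|\le r\}$. Then $u(t,x_0)=V_a(t)$ for $0\le t\le r$.
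\end{lem}

\begin{proof}
Put $w=u-V_a$. Both solutions are bounded on the compact cone $\{t\ge0,\ |x-x_0|\le r-t\}$, so $|\Box w|\le L|w|$ there for some $L$. The data of $w$ vanish on the base of the cone. By \eqref{kirchhoff}, the function $M(t)=\max_{|x-x_0|\le r-t}|w(t,x)|$ satisfies $M(t)\le Lr\int_0^tM$. Gronwall's lemma gives $M=0$.
\end{proof}

We also use the inequality
\begin{equation}\label{translation}
\|w(\cdot+h)-w\|_{L^2(\T^3)}\le2|h|^s\|w\|_{H^s(\T^3)},\qquad 0<s<1,
\end{equation}
which follows from Parseval's identity and $|e^{i\xi\cdot h}-1|\le2|\xi|^s|h|^s$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Define $v=\sum_{k\ge1}v_k$. The series converges in $H^s(\T^3)$ by Lemma~\ref{lem:profile}\,(1), and $v=v_k$ on $Q_k$.

The set $S$ is a translate of the space of pairs vanishing near the origin, so for its density it suffices to approximate smooth pairs by such pairs. Let $\theta\in C_c^\infty(\R^3)$ equal $1$ near the origin. For a smooth function $w$ we have $\|\theta(\cdot/\delta)w\|_{H^1}=O(\delta^{1/2})$, and hence $(1-\theta(\cdot/\delta))w\to w$ in $H^1$ as $\delta\to0$. Since $H^1\times H^1$ embeds in $\HH^s$, the set $S$ is dense.

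Now let $(f,g)\in S$ and $\tau>0$. For all large $k$ we have $(f,g)=(v_k,0)$ on $Q_k$ and, by Lemma~\ref{lem:profile}\,(4), $t_k\le\ell_k/12\le\tau$. Fix such a $k$, and let $0<\epsilon\le\ell_k/12$ and $x\in E_k$. By Lemma~\ref{lem:profile}\,(2), the mollified data equal $(a_k,0)$ on the closed ball of radius $\ell_k/12$ centred at $x$, and $(b_k,0)$ on the one centred at $x+h_k$. Lemma~\ref{lem:cone} and Lemma~\ref{lem:profile}\,(3) therefore give
\begin{equation}\label{exact}
u^\epsilon(t_k,x)=a_k,\qquad u^\epsilon(t_k,x+h_k)=-b_k,\qquad x\in E_k.
\end{equation}
These two values differ by at least $2a_k$. Applying \eqref{translation} with $h=h_k$, we get
\begin{equation}\label{lower}
\|u^\epsilon(t_k)\|_{H^s}\ge a_k|E_k|^{1/2}\ell_k^{-s}=\frac{m_k^s}{\sqrt6\,k^2}\ge\frac{4^{\gamma sk}}{\sqrt6\,k^2}.
\end{equation}
This holds for every $\epsilon\le\ell_k/12$, so the right-hand side is a lower bound for $\liminf_{\epsilon\to0}\|u^\epsilon\|_{L^\infty([0,\tau];H^s)}$. Letting $k\to\infty$ proves \eqref{lim}.
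\end{proof}

\begin{rem}
If we use \eqref{translation} with an exponent $s'\in(0,s)$, then \eqref{exact} gives $\|u^\epsilon(t_k)\|_{H^{s'}}\gtrsim k^{-2}n_k^{(1+\gamma)s'-s}$. Thus \eqref{lim} remains true in $H^{s'}$ for every $s'>s/(1+\gamma)$. This is a loss of regularity of the kind found in \cite{Le05,CG}.
\end{rem}

It remains to prove the corollary, for which we follow the scheme of \cite{ST}.

\begin{proof}[Proof of Corollary~\ref{cor:Gdelta}]
The set $\mathcal P$ contains $S$, so it is dense. Moreover,
$$
\mathcal P=\bigcap_{N\ge1}\ \bigcup_{0<\epsilon<1/N}\mathcal O_{N,\epsilon},\qquad
\mathcal O_{N,\epsilon}:=\Big\{(f,g):\ \sup_{0\le t\le1}\|u^\epsilon(t)\|_{H^s}>N\Big\}.
$$
It is enough to show that each $\mathcal O_{N,\epsilon}$ is open. Fix $\epsilon$, let $(f_j,g_j)\to(f,g)$ in $\HH^s$, and denote by $u_j^\epsilon$ and $u^\epsilon$ the corresponding solutions. The mollified data converge in $C^1\times C^0$. Put $M_j(t)=\|u_j^\epsilon(t)-u^\epsilon(t)\|_{L^\infty}$, and let $L$ be the Lipschitz constant of $z\mapsto|z|^{2\sigma}z$ on $\{|z|\le1+\max_{[0,1]\times\T^3}|u^\epsilon|\}$. As long as $t\le1$ and $M_j\le1$ on $[0,t]$, formula \eqref{kirchhoff} gives
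$$
M_j(t)\le\delta_j+L\int_0^tM_j,
$$
where $\delta_j\to0$ is the contribution of the data. Hence $M_j(t)\le\delta_je^L$. Once $\delta_je^L<1$, this bound extends to all of $[0,1]$ by continuity, so $u_j^\epsilon\to u^\epsilon$ uniformly on $[0,1]\times\T^3$. Fatou's lemma for the Fourier coefficients then yields $\|u^\epsilon(t)\|_{H^s}\le\liminf_j\|u_j^\epsilon(t)\|_{H^s}$ for each $t\in[0,1]$. The complement of $\mathcal O_{N,\epsilon}$ is therefore closed.
\end{proof}

\end{document}
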